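\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\!\left( \genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5 \right)}

\begin{document}

\title[The Al-Salam--Carlitz II functions]{A short proof of orthogonality and completeness for the Al-Salam--Carlitz II functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

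\begin{abstract}
Groenevelt extended the Al-Salam--Carlitz polynomials of type II to an explicit orthogonal basis of a weighted $L^2$-space on a two-sided $q$-lattice, by computing the spectral measure of an unbounded $q$-difference operator. We prove his theorem without operator theory. The complementary functions turn out to be the Laurent coefficients of an infinite product, so that all orthogonality relations come from one $q$-beta integral. Completeness follows from two first-order $q$-difference equations.
\end{abstract}

\maketitle

\section{Introduction}

A beta-type integral with enough free parameters can be read as the inner product of two generating functions. The integral that plays this role here is Askey's $q$-beta integral \cite{Ask},
\begin{equation}\label{eq:Askey}
\int_{\R_q}\frac{(\al x,\be x;q)_\infty}{(\ga x,\de x;q)_\infty}\,d_qx
=(1-q)z_+\frac{(q,\al/\ga,\al/\de,\be/\ga,\be/\de;q)_\infty\,\te(z_-/z_+,\ga\de z_-z_+)}
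{(\al\be/q\ga\de;q)_\infty\,\te(\ga z_-,\ga z_+,\de z_-,\de z_+)}.
\end{equation}
The notation is as follows. We fix $0<q<1$ and $z_-<0<z_+$, and put
\[
s=z_-z_+,\qquad \R_q=z_-q^\Z\cup z_+q^\Z,\qquad
\int_{\R_q}f(x)\,d_qx=(1-q)\sum_{x\in\R_q}|x|f(x).
\]
Further, $\N=\{0,1,2,\ldots\}$, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $\te(a)=(a,q/a;q)_\infty$, and a list of arguments stands for a product. The series ${}_1\varphi_1$ and ${}_2\varphi_0$ are normalized as in \cite{GR}.

Let $c$ and $d$ be parameters of one of three kinds:
\begin{itemize}
\item $c=\overline d$ is not real;
\item $cz_+$ and $dz_+$ lie in the same interval $(q^k,q^{k-1})$, $k\in\Z$;
\item $cz_-$ and $dz_-$ lie in the same interval $(q^k,q^{k-1})$, $k\in\Z$.
\end{itemize}
In each case the weight $w(x)=1/(cx,dx;q)_\infty$ is positive on $\R_q$, and
\begin{equation}\label{eq:parameters}
cd>0,\qquad \{\overline c,\overline d\}=\{c,d\},\qquad q<|c/d|<q^{-1},\qquad 1/c,\,1/d\notin\R_q.
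\end{equation}
Let $\cH$ be the Hilbert space of all $f:\R_q\to\C$ with $\|f\|^2=\int_{\R_q}|f|^2w\,d_qx<\infty$. The Al-Salam--Carlitz II polynomials \cite{ASC}, in a rescaled form, are
\[
P_n(x)=(-c)^nq^{-\frac12n(n-1)}\rphis{2}{0}{q^{-n},cx}{-}{q,\frac{dq^n}{c}},\qquad n\in\N.
\]
They are not complete in $\cH$. Groenevelt \cite{Gr} found the missing functions,
\[
Q_n(x)=(-d)^nq^{-\frac12n(n+1)}\frac{(cx;q)_\infty\,\te(dz_-,dz_+)}{(q/dx,q^{n+1}x/ds;q)_\infty}
\rphis{1}{1}{q/cx}{dsq^{-n}/x}{q,\frac{csq^{-n}}{x}},\qquad n\in\Z,
\]
and proved the following result \cite[Theorem 3.18]{Gr}, which contains \cite[Theorem 1.1]{Gr}.

\begin{thm}\label{thm:main}
The functions $P_n$, $n\in\N$, and $Q_n$, $n\in\Z$, are real on $\R_q$, and together they form an orthogonal basis of $\cH$. They satisfy
\begin{align}
\int_{\R_q}P_mP_nw\,d_qx&=\de_{mn}\,B\,(q;q)_n(cd)^nq^{-n^2},\label{eq:PP}\\
\int_{\R_q}Q_mQ_nw\,d_qx&=\de_{mn}\,C\,(-s)^{-n}q^{-\frac12n(n+1)}(cdsq^{-n-1};q)_\infty,\label{eq:QQ}\\
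\int_{\R_q}P_mQ_nw\,d_qx&=0,\label{eq:PQ}
\end{align}
where
\[
B=(1-q)z_+\frac{(q;q)_\infty\,\te(z_-/z_+,cds)}{\te(cz_-,cz_+,dz_-,dz_+)},\qquad
C=(1-q)z_+(q;q)_\infty^2\,\te(z_-/z_+).
\]
\end{thm}

The proof in \cite{Gr}, which is the only one we know of, constructs a self-adjoint realization of a second-order $q$-difference operator. It then derives connection formulas and Casorati determinants for several families of eigenfunctions, and extracts the spectral measure from the Green kernel. None of these steps is needed below. Instead we show that the $Q_n$, like the $P_n$, have an infinite product as generating function. The relations \eqref{eq:PP}--\eqref{eq:PQ} then become three special cases of \eqref{eq:Askey}. For completeness we use the first-order $q$-difference equations of the two products to show that a function orthogonal to both has vanishing Cauchy transform.

The passage between generating functions and $q$-beta integrals is classical; see Berg and Ismail \cite{BI}. The generating function of the $P_n$ is due to Al-Salam and Carlitz \cite{ASC}. The closest precedent for our treatment of the $Q_n$ is the work of Ciccoli, Koelink and Koornwinder \cite[\S5]{CKK}. Following Koornwinder and Swarttouw \cite{KS}, they use bilateral generating functions to prove orthogonality, but not completeness, for the $q$-Laguerre polynomials and their complementary functions. Direct proofs for a related, self-dual $q$-Meixner system on a half-line were given by Groenevelt and Koelink \cite{GK}. We have not found the generating function \eqref{eq:genQ} or the completeness argument of \S\ref{ssec:completeness} in the literature.

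The paper is arranged as follows. Section \ref{sect:beta} lists the four textbook summations that we take for granted, and deduces a Laurent expansion and \eqref{eq:Askey} from them. Section \ref{sect:orthogonality} proves Theorem \ref{thm:main}: the generating functions are in \S\ref{ssec:generating}, orthogonality is in \S\ref{ssec:orthogonality}, and completeness is in \S\ref{ssec:completeness}. No result of \cite{Gr} is used.

\section{The $\te$-function and the $q$-beta integral}\label{sect:beta}

We use the $q$-binomial theorem, Euler's sum, the triple product identity and the $q$-Gauss sum \cite[(II.3), (II.2), (II.28), (II.8)]{GR}. In this order, they read
\begin{align*}
\sum_{j\ge0}\frac{(a;q)_j}{(q;q)_j}z^j&=\frac{(az;q)_\infty}{(z;q)_\infty},&
\sum_{j\ge0}\frac{(-a)^jq^{\frac12j(j-1)}}{(q;q)_j}&=(a;q)_\infty,\\
\sum_{j\in\Z}(-a)^jq^{\frac12j(j-1)}&=(q;q)_\infty\te(a),&
\sum_{j\ge0}\frac{(a,b;q)_j}{(q,abz;q)_j}z^j&=\frac{(az,bz;q)_\infty}{(abz,z;q)_\infty},
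\end{align*}
where $|z|<1$, with $a\ne0$ in the third formula and $abz\notin q^{-\N}$ in the fourth. Directly from the definitions we have, for $a\neq0$,
\begin{gather}
\te(1/a)=-\te(a)/a,\qquad \te(aq^k)=(-a)^{-k}q^{-\frac12k(k-1)}\te(a),\qquad k\in\Z,\label{eq:theta}\\
(aq^{-k};q)_\infty=(-a)^kq^{-\frac12k(k+1)}\,(q/a;q)_k(a;q)_\infty,\qquad k\in\N.\label{eq:growth}
\end{gather}
As $k\to\infty$, the factor $(q/a;q)_k(a;q)_\infty$ in \eqref{eq:growth} tends to $\te(a)$, locally uniformly in $a\ne0$. All our estimates at infinity come from this.

\begin{lemma}\label{lem:Laurent}
For $a,b\ne0$ and $0<|t|<1/|b|$,
\[
\frac{(q;q)_\infty\te(a/t)}{(bt;q)_\infty}=\sum_{n\in\Z}(-a)^{-n}q^{\frac12n(n+1)}(abq^{-n};q)_\infty\,t^n.
\]
\end{lemma}

\begin{proof}
By the triple product identity and the $q$-binomial theorem, the coefficient of $t^n$ on the left is
\[
\sum_{j\ge0}\frac{b^j}{(q;q)_j}(-a)^{j-n}q^{\frac12(j-n)(j-n-1)}
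=(-a)^{-n}q^{\frac12n(n+1)}\sum_{j\ge0}\frac{(-abq^{-n})^jq^{\frac12j(j-1)}}{(q;q)_j}.
\]
Euler's sum evaluates the last series.
\end{proof}

We also include a proof of Askey's formula, by the classical method of residues, cf.~\cite[Chapter 4]{GR}.

\begin{lemma}[Askey]\label{lem:Askey}
Formula \eqref{eq:Askey} holds for nonzero $\al,\be,\ga,\de$ with $|\al\be|<q|\ga\de|$ and $1/\ga,1/\de\notin\R_q$.
\end{lemma}

\begin{proof}
Let $U(x)$ be the integrand. It tends to $1$ as $x\to0$. By \eqref{eq:growth},
\[
xU(x)=\mathcal O\big(|\al\be/q\ga\de|^k\big),\qquad x=\xi q^{-k},\quad k\to\infty,
\]
locally uniformly in $\xi\neq 0$ and in the parameters, as long as $\te(\ga\xi,\de\xi)\ne0$. So both sides of \eqref{eq:Askey} are continuous in the parameters, and we may assume $\ga/\de\notin q^\Z$. Put
\[
e(x)=\frac{\te(\ga x,x/\ga s)}{\te(x/z_-,x/z_+)},\qquad
\kappa=\frac{\te(\ga z_-,\ga z_+)}{\ga z_+(q;q)_\infty^2\,\te(z_-/z_+)}.
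\]
By \eqref{eq:theta}, $e(qx)=e(x)$, and the residue of $e$ at $z_\pm$ is $-\kappa|z_\pm|$. Hence its residue at any $x\in\R_q$ is $-\kappa|x|$. For generic $\rho>0$ the integral of $eU$ over the circle $|x|=\rho q^k$ tends to $0$ as $k\to\pm\infty$, so the residues of $eU$ in $\C\setminus\{0\}$ add up to $0$.

Outside $\R_q$, the only possible poles are the points $q^{-j}/\de$, $j\in\N$. Computing these residues with \eqref{eq:growth}, and then applying the $q$-Gauss sum, gives
\begin{align*}
\kappa\sum_{x\in\R_q}|x|U(x)
&=-\frac{e(1/\de)}{\de}\,\frac{(\al/\de,\be/\de;q)_\infty}{(q,\ga/\de;q)_\infty}
\sum_{j\ge0}\frac{(q\de/\al,q\de/\be;q)_j}{(q,q\de/\ga;q)_j}\Big(\frac{\al\be}{q\ga\de}\Big)^j\\
&=-\frac{e(1/\de)}{\de\,\te(\ga/\de)}\,\frac{(\al/\ga,\al/\de,\be/\ga,\be/\de;q)_\infty}{(q,\al\be/q\ga\de;q)_\infty}.
\end{align*}
This is \eqref{eq:Askey}, because $e(1/\de)=-(\de/\ga)\,\te(\ga/\de,\ga\de s)/\te(\de z_-,\de z_+)$ by \eqref{eq:theta}.
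\end{proof}

\section{The orthogonal basis on $\R_q$}\label{sect:orthogonality}

This section contains the proof of Theorem \ref{thm:main}. It is built on the functions
\[
g_t(x)=(cdtx;q)_\infty,\qquad h_t(x)=\frac{(cx,dx;q)_\infty}{(x/t;q)_\infty},\qquad \Theta(t)=\te(z_-/t,z_+/t).
\]
The zeros of $\Theta$ are the points of $\R_q$. For $x\in\R_q$ they cancel the poles of $t\mapsto h_t(x)$, so $\Theta(t)h_t(x)$ is holomorphic in $t\ne0$. We set $r=\sqrt{q/cd}$. By \eqref{eq:parameters},
\begin{equation}\label{eq:r}
r<1/|c|<r/q,\qquad r<1/|d|<r/q.
\end{equation}

\subsection{Generating functions}\label{ssec:generating}
Up to factors that do not depend on $x$, the products $g_t$ and $h_t$ generate the two families.

\begin{prop}\label{prop:generating}
For $x\in\R_q$ and $0<|t|<r$,
\begin{align}
G_t(x)&:=\frac{g_t(x)}{(ct,dt;q)_\infty}=\sum_{n\in\N}\frac{(-1)^nq^{\frac12n(n-1)}}{(q;q)_n}P_n(x)\,t^n,\label{eq:genP}\\
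H_t(x)&:=\frac{(q;q)_\infty\Theta(t)h_t(x)}{(ct,dt;q)_\infty}=\sum_{n\in\Z}(-1)^nq^{\frac12n(n+1)}Q_n(x)\,t^n.\label{eq:genQ}
\end{align}
In particular, $P_n(x)$ and $Q_n(x)$ are real.
\end{prop}

\begin{proof}
By the $q$-binomial theorem, the coefficient of $t^n$ in $G_t(x)$ is
\[
\sum_{j=0}^n\frac{c^{n-j}}{(q;q)_{n-j}}\frac{(cx;q)_j\,d^j}{(q;q)_j}
=\frac{c^n}{(q;q)_n}\rphis{2}{0}{q^{-n},cx}{-}{q,\frac{dq^n}{c}},
\]
which proves \eqref{eq:genP}.

If $x=z_\pm q^k$, then $s/x=z_\mp q^{-k}$, and \eqref{eq:theta} gives $\te(ux,us/x)=(z_\mp/z_\pm)^kq^{-k^2}\te(uz_-,uz_+)$ for every $u\ne0$. Comparing $u=1/t$ with $u=d$ shows that
$\Theta(t)=\te(x/t,s/xt)\,\te(dz_-,dz_+)/\te(dx,ds/x)$. Therefore
\[
H_t(x)=\frac{(cx;q)_\infty\,\te(dz_-,dz_+)}{(q/dx;q)_\infty\,\te(ds/x)}
\cdot\frac{(qt/x;q)_\infty}{(ct;q)_\infty}\cdot\frac{(q;q)_\infty\te(s/xt)}{(dt;q)_\infty}.
\]
Expand the second factor by the $q$-binomial theorem and the third by Lemma \ref{lem:Laurent}. The coefficient of $t^n$ in their product is
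\begin{multline*}
\sum_{j\ge0}\frac{(q/cx;q)_j\,c^j}{(q;q)_j}(-s/x)^{j-n}q^{\frac12(n-j)(n-j+1)}(dsq^{j-n}/x;q)_\infty\\
=(-s/x)^{-n}q^{\frac12n(n+1)}(dsq^{-n}/x;q)_\infty\rphis{1}{1}{q/cx}{dsq^{-n}/x}{q,\frac{csq^{-n}}{x}}.
\end{multline*}
Since $\te(ds/x)=(-ds/x)^{-n}q^{\frac12n(n+1)}(dsq^{-n}/x,q^{n+1}x/ds;q)_\infty$ by \eqref{eq:theta}, this proves \eqref{eq:genQ}.

Finally, \eqref{eq:parameters} gives $\overline{G_t(x)}=G_{\bar t}(x)$ and $\overline{H_t(x)}=H_{\bar t}(x)$, so the coefficients are real.
\end{proof}

The next lemma settles the remaining questions of convergence.

\begin{lemma}\label{lem:holomorphic}
The maps $t\mapsto g_t$ and $t\mapsto\Theta(t)h_t$ are holomorphic with values in $\cH$, on $|t|<r$ and on $0<|t|<r$ respectively. If $g_t(x)$ and $h_t(x)$ are divided by $x-y$, with $y\in\C\setminus\R$ fixed, then the same holds with $r/q$ in place of $r$.
\end{lemma}

\begin{proof}
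Let $t$ run over a circle $|t|=\rho$ that misses $\R_q$. By \eqref{eq:growth}, uniformly in $t$,
\[
\big(|g_t(x)|^2+|h_t(x)|^2\big)\,w(x)\,|x|=\mathcal O\big((cd\rho^2/q)^k\big)=\mathcal O\big((\rho/r)^{2k}\big),
\qquad x=z_\pm q^{-k},\quad k\to\infty.
\]
As $x\to0$ the left-hand side is $\mathcal O(|x|)$. So for $\rho<r$ the truncations of $g_t$ and $\Theta(t)h_t$ to the finite sets $\{x\in\R_q: q^N\le|x|\le q^{-N}\}$ converge in $\cH$ as $N\to\infty$, uniformly on the circle. These truncations are holomorphic in $t\in\C$ and in $t\ne0$ respectively. By the maximum principle they converge uniformly on the discs, respectively annuli, bounded by such circles. This proves the first statement.

The function $1/(x-y)$ is bounded on $\R_q$, and it contributes a further factor $q^{2k}$ to the estimate. This proves the second statement.
\end{proof}

Point evaluations are continuous on $\cH$, so Taylor and Laurent coefficients of $\cH$-valued functions can be computed pointwise. It follows that $P_n,Q_n\in\cH$, and that the series \eqref{eq:genP} and \eqref{eq:genQ} converge absolutely in $\cH$ for $0<|t|<r$.

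\subsection{Orthogonality relations}\label{ssec:orthogonality}
We now integrate products of the generating functions.

\begin{prop}\label{prop:orthogonality}
The relations \eqref{eq:PP}, \eqref{eq:QQ} and \eqref{eq:PQ} hold.
\end{prop}

\begin{proof}
Let $0<|t|,|u|<r$ and $t,u\notin\R_q$. The functions $g_tg_uw$, $h_th_uw$ and $g_th_uw$ are the integrand of \eqref{eq:Askey} with
\[
(\al,\be,\ga,\de)=(cdt,cdu,c,d),\qquad (c,d,1/t,1/u),\qquad (cdt,c,1/u,c),
\]
respectively. In each case $|\al\be/q\ga\de|=|tu|/r^2<1$, and in the last case $(\be/\de;q)_\infty=0$. So Lemma \ref{lem:Askey} gives
\begin{gather*}
\int_{\R_q}G_tG_uw\,d_qx=\frac{B}{(cdtu/q;q)_\infty},\qquad
\int_{\R_q}H_tH_uw\,d_qx=C\,\frac{(q;q)_\infty\te(s/tu)}{(cdtu/q;q)_\infty},\\
\int_{\R_q}G_tH_uw\,d_qx=0.
\end{gather*}
The right-hand sides depend only on $tu$. By the $q$-binomial theorem and Lemma \ref{lem:Laurent}, the coefficients of $(tu)^n$ in the first two are
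\[
B\,\frac{(cd/q)^n}{(q;q)_n}\qquad\text{and}\qquad C\,(-s)^{-n}q^{\frac12n(n+1)}(cdsq^{-n-1};q)_\infty.
\]
Now insert \eqref{eq:genP} and \eqref{eq:genQ} on the left and compare coefficients of $t^mu^n$.
\end{proof}

\subsection{Completeness}\label{ssec:completeness}
The key observation is that $g_t=h_t$ for $t=1/c$ and for $t=1/d$. By \eqref{eq:r} these two points lie outside the disc $|t|<r$, but inside the larger disc of Lemma \ref{lem:holomorphic}.

\begin{prop}\label{prop:completeness}
If $f\in\cH$ is orthogonal to all $P_n$ and all $Q_n$, then $f=0$.
\end{prop}

\begin{proof}
By \eqref{eq:genP} and \eqref{eq:genQ},
\begin{equation}\label{eq:perp}
\int_{\R_q}fg_tw\,d_qx=\int_{\R_q}fh_tw\,d_qx=0,\qquad 0<|t|<r,\quad t\notin\R_q.
\end{equation}
Fix $y\in\C\setminus\R$ with $(cy,dy;q)_\infty\ne0$, and define
\[
\Gamma(t)=\int_{\R_q}\frac{f(x)g_t(x)}{x-y}\,w(x)\,d_qx,\qquad
\Lambda(t)=\int_{\R_q}\frac{f(x)h_t(x)}{x-y}\,w(x)\,d_qx.
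\]
Let $\Omega=\{t\in\C:0<|t|<r/q\}$. By Lemma \ref{lem:holomorphic}, $\Gamma$ is holomorphic on $\Omega\cup\{0\}$ and $\Theta\Lambda$ is holomorphic on $\Omega$. We will show that $\Gamma(0)=0$.

\emph{Step 1: a $q$-periodic function.} We have
\[
g_t(x)=(1-cdtx)\,g_{qt}(x),\qquad h_t(x)=(1-x/qt)\,h_{qt}(x).
\]
Insert this in $\Gamma(t)$ and $\Lambda(t)$, and write $x=y+(x-y)$ in the linear factors. For $t\in\Omega\setminus\R_q$ the terms with $x-y$ integrate to zero, by \eqref{eq:perp} at $qt$. Hence
\[
\Gamma(t)=(1-cdty)\,\Gamma(qt),\qquad \Lambda(t)=(1-y/qt)\,\Lambda(qt).
\]
Iterating the first equation gives $\Gamma(t)=\Gamma(0)g_t(y)$. The second says that
\begin{equation}\label{eq:E}
E(t)=\frac{\Lambda(t)}{h_t(y)}-\Gamma(0)=\frac{(y/t;q)_\infty}{(cy,dy;q)_\infty}\,\Lambda(t)-\Gamma(0)
\end{equation}
satisfies $E(qt)=E(t)$. Note that $\Theta E$ is holomorphic on $\Omega$.

\emph{Step 2: its zeros.} For $x\in\R_q\cup\{y\}$, the function
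\[
t\mapsto g_t(x)-h_t(x)=\frac{(cdtx,x/t;q)_\infty-(cx,dx;q)_\infty}{(x/t;q)_\infty}
\]
vanishes at $t=1/c$ and $t=1/d$, where its denominator is nonzero. If $c=d$, the zero is at least double. Indeed, the numerator is then invariant under $t\mapsto1/(c^2t)$, a map with derivative $-1$ at its fixed point $1/c$.

By Lemma \ref{lem:holomorphic}, $t\mapsto(g_t-h_t)/(\,\cdot-y)$ is holomorphic with values in $\cH$ near $1/c$ and $1/d$. So $\Gamma-\Lambda$ has these zeros as well, and therefore so does
\[
E(t)=\frac{\Lambda(t)-\Gamma(t)+\Gamma(0)\big(g_t(y)-h_t(y)\big)}{h_t(y)}.
\]
By \eqref{eq:r}, the zeros of $\te(ct,dt)$ in $\Omega$ are $q^j/c$ and $q^j/d$, $j\in\N$. They are simple if $c\ne d$ and double if $c=d$. As $E$ is $q$-periodic, we conclude that
\[
F(t)=\frac{\Theta(t)E(t)}{\te(ct,dt)}
\]
is holomorphic on $\Omega$.

\emph{Step 3: it vanishes.} By \eqref{eq:theta}, $F(qt)=cdsq^{-2}F(t)$, so the Laurent coefficients of $F$ satisfy $(q^n-cdsq^{-2})F_n=0$. Since $cds<0$, they all vanish, and so $E=0$. Now take $t=yq^j$ in \eqref{eq:E}, with $j\in\N$ so large that $t\in\Omega$. Then $(y/t;q)_\infty=0$, and $\Lambda$ is regular at $t$ because $t$ is not real. Hence $\Gamma(0)=0$, that is,
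\[
\int_{\R_q}\frac{f(x)w(x)}{x-y}\,d_qx=0.
\]

For $x_0\in\R_q$ this applies to $y=x_0+i\eps$ for all small $\eps>0$. Multiply by $x_0-y$ and let $\eps\to0$. We have $|x_0-y|\le|x-y|$ for real $x$, and $\int_{\R_q}|f|w\,d_qx<\infty$ because $1\in\cH$. So dominated convergence gives $f(x_0)=0$.
\end{proof}

Propositions \ref{prop:generating}, \ref{prop:orthogonality} and \ref{prop:completeness} together prove Theorem \ref{thm:main}, for all three kinds of parameters and including the case $c=d$.

\begin{remark}
The symmetries noted in \cite{Gr} can be read off from \eqref{eq:genP} and \eqref{eq:genQ}. Both generating functions are invariant under $c\leftrightarrow d$ and under $z_-\leftrightarrow z_+$, and hence so are $P_n$ and $Q_n$.
\end{remark}

\end{document}
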